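\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ZG}{\mathsf{Z}_G}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\KSN}{\mathrm{KSN}}
\newcommand{\Cyl}{\mathit{Cyl}}
\newcommand{\GBord}{G\mathit{Bord}}
\newcommand{\GSurf}{G\mathit{Surf}}
\newcommand{\TwoVect}{2\mathit{Vect}_{\K}}
\newcommand{\To}[1]{\overset{#1}{\Longrightarrow}}

\begin{document}

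\title[Equivariant String-Nets and Once Extended HTQFTs]{$G$-equivariant String-Nets and the Classification of Once Extended HTQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary discrete group $G$ we classify once extended three-dimensional $G$-equivariant topological field theories. Theories with simple unit correspond to anomaly free $G$-modular categories, and all others are sums of theories induced from subgroups of finite index. We deduce that the string-net construction for a $G$-graded spherical fusion category extends, uniquely up to equivalence, to three-dimensional bordisms with corners. The extension is given by explicit handle maps and agrees with the equivariant Turaev-Viro theory. Every theory whose non-equivariant part is of Turaev-Viro type arises in this way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

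The lattice models of Levin and Wen \cite{LW} attach a vector space to a surface and a spherical fusion category. Kirillov \cite{Kir11} described this string-net space as a span of colored graphs modulo local relations, and identified it with the state space of Turaev-Viro theory. Goosen \cite{Goo} and Bartlett \cite{Bar} then let three-dimensional bordisms act on string-nets, starting from presentations of bordisms by generators and relations.

For a finite group $G$, DeLazzer Meunier, Schweigert and Traube \cite{DST} carried string-nets over to surfaces with $G$-bundles. From a $G$-graded spherical fusion category $\Cc$ they obtain the components of the $G$-center $\ZG(\Cc)$ as cylinder categories. They also prove a gluing formula and compute several string-net spaces. Three questions are left open there. Do these data form a symmetric monoidal functor? Does it extend to three-dimensional bordisms? Is the result isomorphic to the homotopy quantum field theory (HTQFT) of Turaev and Virelizier \cite{TV12,TV20}? The obstacle named in \cite{DST} for the second question is that the results of \cite{BDSV}, which classify once extended TQFTs by modular categories, lack an equivariant counterpart. Such a classification had been proposed by Schweigert and Woike \cite[Remark 4.35]{SW}. They showed, for finite $G$, that the value of a once extended HTQFT on the circle is $G$-modular if its unit is simple.

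In this paper we prove the classification, for every discrete group $G$, and answer the three questions.
\begin{enumerate}[label=\arabic*)]
\item Evaluation on the circle is a bijection from equivalence classes of once extended $G$-equivariant HTQFTs to equivalence classes of anomaly free $G$-multimodular categories. Theories with simple unit correspond to anomaly free $G$-modular categories (Theorem \ref{classification}).
\item The string-net construction for $\Cc$ is the $(2,1)$-part of a once extended HTQFT, which is unique up to equivalence. Handles act by explicit operations on string-nets, and the theory agrees with the state sum of Turaev and Virelizier, also on surfaces with boundary (Theorem \ref{main}).
\item A once extended HTQFT is a string-net theory if and only if the neutral component of its circle category is the center of a spherical fusion category (Theorem \ref{converse}).
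\end{enumerate}

For trivial $G$, the first statement goes back to \cite{BDSV}, where it depends on a presentation of the bordism bicategory. Lim \cite{Lim} recently removed this dependence: generators without relations suffice for injectivity, and a surgery construction gives surjectivity. Our proof is divided in the same way, and the generators and the identities between them that we use are those of \cite{BDSV}. The equivariant theory in genus zero goes back to Kirillov and Prince \cite{KP}, and the principle that genus zero data determine a modular functor to Andersen and Ueno \cite{AU}. The work closest to the second statement is that of Costantino, Geer, Ha\"ioun and Patureau-Mirand \cite{CGHP}. They let handles act on graded skein modules of closed surfaces and obtain non-extended, in general non-compact, HTQFTs. Their input need not be semisimple, a generality we do not consider. Equivariant state sums in arbitrary dimension are constructed in \cite{FL}.

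Our main tool is Theorem \ref{rigidity}. It applies to modular functors on which handles act in such a way that cancelling handles cancel, with no assumption of independence of the handle decomposition. It says that such a structure is determined by its circle category. This allows us to compare string-nets with a field theory before we know that they form one. For existence we rely on the surgery theory of Turaev and Virelizier, recalled in Theorem \ref{surgery}. No Cerf theory for three-dimensional bordisms with corners is needed.

Section 2 collects the facts on $G$-crossed categories. In section 3 we discuss HTQFTs, circle categories and handle maps. Section 4 contains the reconstruction from the circle and section 5 the classification. String-nets are treated in section 6. One topological lemma is proved in the appendix.

\subsection{Notation and Conventions}
The field $\K$ is algebraically closed of characteristic zero. The group $G$ is discrete, possibly infinite, with unit $e$. The degree of a homogeneous object $X$ is $|X|$. Coherence isomorphisms are suppressed. Manifolds are compact and oriented, and diffeomorphisms of surfaces preserve the orientation and the parametrization of the boundary. The Dehn twist about a curve $x$ is $t_x$. Conventions for orientations and holonomies are chosen to match the graphical calculus of \cite{TV14,TV20}.

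\section{Categorical Preliminaries}

\subsection{$G$-crossed Categories}

\begin{defn}
A \emph{balanced $G$-crossed category} is a $G$-graded linear monoidal category $\Bc=\bigoplus_{g}\Bc_g$, with finitely semisimple components, together with
\begin{enumerate}[label=\roman*)]
\item monoidal autoequivalences $\phi_h$ with $\phi_h(\Bc_g)\subset\Bc_{h^{-1}gh}$, and coherent monoidal isomorphisms $\phi_k\phi_h\simeq\phi_{hk}$ and $\phi_e\simeq\id$;
\item natural isomorphisms $c_{X,Y}:X\otimes Y\to Y\otimes\phi_{|Y|}X$ and $\theta_X:X\to\phi_{|X|}X$, which are preserved by all $\phi_h$ and satisfy
\begin{gather}
\begin{aligned}
c_{X,Y\otimes W}&=(\id_Y\otimes c_{\phi_{|Y|}X,W})(c_{X,Y}\otimes\id_W),\\
c_{X\otimes X',Y}&=(c_{X,Y}\otimes\id)(\id_X\otimes c_{X',Y}),
\end{aligned}\label{hexagon}\\
\theta_{X\otimes Y}=(\theta\otimes\theta)\,c_{Y,\phi_{|Y|}X}\,c_{X,Y}.\label{balancing}
\end{gather}
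\end{enumerate}
An \emph{equivalence} is a graded monoidal equivalence $F$ with coherent monoidal isomorphisms $F\phi_h\simeq\phi_hF$ which preserves $c$ and $\theta$.
\end{defn}

We call $\Bc$ \emph{$G$-ribbon} if it is rigid and the twist is self-dual, that is,
\begin{equation}\label{selfdual}
(\theta_X\otimes\id_Y)\circ f=\phi_g\bigl((\id_X\otimes\theta_Y)\circ f\bigr)
\end{equation}
for all $X\in\Bc_g$, $Y\in\Bc_{g^{-1}}$ and $f:\one\to X\otimes Y$. As in the ungraded case, the twist can be traded for the pivotal structure in which $\theta$ is the value of a curl \cite[section 2]{Kir04}. This structure is spherical, and one obtains the definition used in \cite{TV14,TV20}. We write $d_X$ for dimensions and $I_g$ for a set of representatives of the simple objects of degree $g$.

\begin{defn}
A $G$-ribbon category is \emph{$G$-modular} if $\one$ is simple, every $\Bc_g$ is non-zero, and $\Bc_e$ is modular. It is \emph{anomaly free} if $\sum_{i\in I_e}\theta_id_i^2=\sum_{i\in I_e}\theta_i^{-1}d_i^2$.
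\end{defn}

In any balanced $G$-crossed category, $\End(\one)$ is commutative and semisimple. The crossing permutes the finite set $E$ of its primitive idempotents $p_i$. Let $G_i$ be the stabilizer of $i\in E$. For $X\in\Bc_g$, naturality of $c$ gives
\[
\id_X\otimes p_i=p_i\otimes\id_X=\id_X\otimes\phi_g(p_i).
\]
Hence $\Bc$ is a direct sum of monoidal categories $\Bc^i$, cut out by the $p_i$, and $\Bc^i$ is a balanced $G_i$-crossed category with simple unit. The crossing identifies the summands belonging to one orbit. Thus $\Bc$ is determined up to equivalence by the $G$-set $E$ and by one $\Bc^i$ for each orbit. We use the following term, taken from \cite{SW}, in a sense which includes the non-vanishing of $\Bc^i_g$ for $g\in G_i$.

\begin{defn}\label{multimodular}
A balanced $G$-crossed category is \emph{anomaly free $G$-multimodular} if each $\Bc^i$ is an anomaly free $G_i$-modular category.
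\end{defn}

\subsection{The $G$-center}\label{center}

A \emph{$G$-graded spherical fusion category} is a $G$-graded spherical category $\Cc$ with simple unit whose components are non-zero and finitely semisimple. Simple objects have non-zero dimension, and $D=\sum_{i\in I_g}d_i^2$ is non-zero and independent of $g$ \cite{TV12}. An object of the $G$-center $\ZG(\Cc)$ is an object of $\Cc$ with a half-braiding against $\Cc_e$.

The $G$-center is an anomaly free $G$-modular category, see \cite{TV13} and \cite[section 2.8]{TV20}. Its crossing is constructed together with isomorphisms
\begin{equation}\label{sigma}
\sigma_{X,V}:X\otimes V\longrightarrow V\otimes\phi_hX,\qquad X\in\ZG(\Cc),\ V\in\Cc_h,
\end{equation}
in $\Cc$ \cite{GNN}, \cite[section 4]{TV13}. They are natural in $X$ and in $V$, satisfy \eqref{hexagon}, and reduce to the half-braiding for $h=e$. The braiding $c_{X,Y}$ is $\sigma_{X,V}$ for the object $V$ underlying $Y$.

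\section{Once extended HTQFTs and Circle Categories}

\subsection{Bordisms with $G$-bundles}

Since $BG$ is aspherical, we may work with principal $G$-bundles instead of maps to $BG$. For each $g\in G$ fix a circle $S^1_g$ with a base point, a $G$-bundle of holonomy $g$, and a distinguished point in the fiber over the base point. The symmetric monoidal bicategory $\GBord$ consists of the following.
\begin{itemize}
\item[(0)] Objects are finite disjoint unions of circles $S^1_g$.
\item[(1)] $1$-morphisms, called \emph{$G$-surfaces}, are collared two-dimensional bordisms with a $G$-bundle extending the one on the boundary.
\item[(2)] $2$-morphisms are isomorphism classes of three-dimensional bordisms with corners, with a $G$-bundle that is a product over the vertical boundary.
\end{itemize}
This is equivalent to the bicategories of \cite{SW,DST} after $2$-morphisms with relatively homotopic maps to $BG$ have been identified.

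The bicategory $\GSurf$ has the same objects and $1$-morphisms. Its $2$-morphisms are the \emph{isomorphisms} of $G$-surfaces, meaning isotopy classes of bundle maps that cover diffeomorphisms and are fixed over the boundary. Mapping cylinders give a functor $\GSurf\to\GBord$. If a surface has no closed component, an isomorphism with given source and target is determined by the underlying mapping class. That class is determined by its action on the fundamental groupoid, hence by its mapping cylinder.

As in \cite{SW}, the target is the bicategory $\TwoVect$ of finitely semisimple categories. We identify a functor $F$ with the bimodule $\Hom(-,F-)$, and a linear category with its completion under direct sums and retracts. Then $\TwoVect$ lies in the bicategory of bimodules used in \cite{DST}, and composition is given by coends.

\begin{defn}
A \emph{once extended HTQFT}, or HTQFT for short, is a symmetric monoidal functor $\GBord\to\TwoVect$. A \emph{modular functor} is a symmetric monoidal functor $\GSurf\to\TwoVect$.
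\end{defn}

\subsection{The Circle Category}\label{circle}

Let $V$ be a modular functor and $\Bc(V)=\bigoplus_gV(S^1_g)$. We recall its structure, cf.\ \cite{KP,SW}, in a form that does not need $G$ to be finite.

Call a surface \emph{operadic} if it is connected, has genus zero, and has exactly one outgoing circle. A \emph{marking} $\gamma$ is an isotopy class of systems of arcs, one from each incoming base point to the outgoing base point, disjoint apart from their common end. It orders the incoming circles. On a $G$-surface, parallel transport along the $i$-th arc $\gamma_i$ gives an element $h_i\in G$. The complement of the arcs is a disk. So a marked $G$-surface is determined up to a unique isomorphism by the incoming holonomies and the $h_i$. Marked surfaces are glued by continuing arcs in parallel.

Define $\phi_h$ by the marked cylinder with transport $h$, the product $\otimes$ by the marked pair of pants with trivial transports, and $\one$ by the disk. The unique isomorphisms just mentioned provide the constraints of a monoidal category with a crossing, and show that they are coherent. They also provide isomorphisms
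\begin{equation}\label{egamma}
e_\gamma:V(\Sigma)(X_1,\dots,X_n)\xrightarrow{\ \simeq\ }\phi_{h_1}X_1\otimes\dots\otimes\phi_{h_n}X_n,
\end{equation}
compatible with gluing and with isomorphisms of marked $G$-surfaces.

Any two markings differ by a framed braid. They are therefore connected by the following two moves and their inverses.
\begin{enumerate}[label=(M\arabic*)]
\item Reroute $\gamma_i$ around the $(i+1)$-st circle, so that it arrives on the other side of $\gamma_{i+1}$.
\item Add to $\gamma_i$ a full turn around its own circle.
\end{enumerate}
The change of $e_\gamma$ under (M1) on the pair of pants defines $c$. Its change under (M2) on the cylinder defines $\theta$. By gluing, $c$ and $\theta$ describe the two moves on every operadic surface. In \eqref{hexagon}, in \eqref{balancing}, and in the compatibility with $\phi_h$, both sides describe the same change of marking. Hence $\Bc(V)$ is a balanced $G$-crossed category, the \emph{circle category} of $V$. We call $V$ \emph{simple} if $\one$ is simple.

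\begin{rem}\label{recognition}
To identify $\Bc(V)$ with a given balanced $G$-crossed category $\Bc$, it is thus enough to give equivalences $V(S^1_g)\simeq\Bc_g$ and isomorphisms \eqref{egamma}, with the right hand side formed in $\Bc$, such that the two compatibilities hold and (M1), (M2) act by the braiding and twist of $\Bc$.
\end{rem}

\subsection{Handle Maps}

An \emph{elementary bordism} is a $2$-morphism $W:\Sigma\Rightarrow\Sigma'$ of $\GBord$, presented as a cylinder with one handle attached away from the vertical boundary. Two composable elementary bordisms $W,W'$ of consecutive indices form a \emph{cancelling pair} if the attaching sphere of $W'$ meets the belt sphere of $W$ transversally in one point. Their composite is then a mapping cylinder.

\begin{defn}
A \emph{handle structure} on a modular functor $V$ assigns to each elementary bordism a natural transformation $V(W):V(\Sigma)\Rightarrow V(\Sigma')$, subject to three conditions.
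\begin{enumerate}[label=(H\arabic*)]
\item $V(W)$ depends only on the isomorphism class of $W$ together with its handle, and $V(f'Wf)=V(f')V(W)V(f)$ for isomorphisms $f,f'$.
\item The assignment commutes with gluing on a further $G$-surface, and with disjoint union with a $G$-surface.
\item For a cancelling pair, $V(W')V(W)=V(f)$ for an isomorphism $f$ with mapping cylinder $W'\circ W$.
\end{enumerate}
\end{defn}

Conditions of this kind appear in the handle presentation of \cite{Hai}. Every HTQFT restricts to a modular functor with a handle structure.

Write $m$ for the pair of pants with one outgoing circle, $u$ for the disk with outgoing boundary, $\bar m$ and $\bar u$ for their reflections, and $\iota$ for the cylinder. Composites are read from right to left. The manifolds $m\times[0,1]$ and $u\times[0,1]$ give elementary bordisms
\[
\eta:\iota\sqcup\iota\Rightarrow\bar mm,\qquad
\epsilon:m\bar m\Rightarrow\iota,\qquad
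\nu:\emptyset\Rightarrow\bar uu,\qquad
\mu:u\bar u\Rightarrow\iota,
\]
of indices $1,2,0,1$. Read backwards they are denoted $\eta^\dagger,\epsilon^\dagger,\nu^\dagger,\mu^\dagger$. The surface $T=m\bar m$ is a torus with two boundary circles. Let $b\subset T$ be the attaching circle of $\epsilon$, and let $a$ be one of the two circles along which $m$ and $\bar m$ are glued. These curves meet once.

\begin{lem}\label{topology}
Each of the following composites consists of diffeomorphisms and one cancelling pair.
\begin{enumerate}[label=\roman*)]
\item The zigzag composites of $(\eta,\epsilon)$, $(\nu,\mu)$, $(\epsilon^\dagger,\eta^\dagger)$ and $(\mu^\dagger,\nu^\dagger)$. They are identities.
\item The composites
\begin{gather}
(\iota\sqcup m)(\bar m\sqcup\iota)\To{\eta}\bar mm(\iota\sqcup m)(\bar m\sqcup\iota)\simeq\bar mm(T\sqcup\iota)\To{\epsilon}\bar mm,\label{frobenius}\\
\iota\To{\nu}\bar uu\sqcup\iota\To{\eta}(\bar u\sqcup\iota)\bar mm(u\sqcup\iota)\simeq(\bar u\sqcup\iota)\bar m,\label{counit}
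\end{gather}
and their left-right mirror images. The unnamed maps are the associativity and unit diffeomorphisms of $m$ and $u$.
\item The composite
\begin{equation}\label{dehn}
T\To{\epsilon^\dagger}m(\iota\sqcup T)\bar m\simeq m(T\sqcup\iota)\bar m\To{t_x}m(T\sqcup\iota)\bar m\To{\epsilon}T,
\end{equation}
where the unnamed map rebrackets the pairs of pants and $x$ encircles the middle one of the three parallel tubes. It is the mapping cylinder of $t_b$ or of $t_b^{-1}$.
\end{enumerate}
\end{lem}

The proof is in the appendix. A bundle on $m$ or $u$ pulls back to the four bordisms made from that surface. By i) and (H3), a handle structure therefore makes $V(\bar m)$ and $V(\bar u)$ two-sided adjoints of $V(m)$ and $V(u)$, for every bundle. In particular $V(\bar u)=\Hom(\one,-)$ and $V(S^2)=\End(\one)$.

For finite $G$ the next proposition is essentially contained in \cite{SW}.

\begin{prop}\label{ismodular}
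The circle category $\Bc$ of a simple HTQFT $Z$ is an anomaly free $G$-modular category.
\end{prop}

\begin{proof}
Let $\Delta_{g,h}$ be the right adjoint of $\otimes:\Bc_g\boxtimes\Bc_h\to\Bc_{gh}$. For $X\in\Bc_g$, the functor $X\otimes-$ has a right adjoint $R_X$, given on $\Bc_{gh}$ by $(\Hom(X,-)\boxtimes\id)\Delta_{g,h}$. The value of \eqref{frobenius} is the mate of the associator. It is invertible, because \eqref{frobenius} is a mapping cylinder. Applying $\Hom(X,-)$ in the first factor, we see that the canonical map $R_X(Y)\otimes W\to R_X(Y\otimes W)$ is invertible. So $X\otimes-$ and $R_X(\one)\otimes-$ are adjoint as module functors, which says that $R_X(\one)$ is dual to $X$. The mirror image gives the dual on the other side.

The annulus $\bar um$ has value $\Hom(\one,X\otimes Y)$. The Dehn twists about its two boundary circles are isotopic. Hence the isomorphisms of $G$-surfaces covering them agree once their targets are identified. They act by $\theta_X$ and by $\theta_Y$. The targets are identified by inserting a cylinder with transport $g$ between $m$ and $\bar u$, which acts on $\Hom(\one,-)$ by applying $\phi_g$. This is \eqref{selfdual}.

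On trivial bundles, $Z$ is an ordinary once extended oriented TQFT with simple unit. The circle category $\Bc_e$ of such a theory is modular and anomaly free \cite{BDSV}; this direction of the classification does not need the completeness of the presentation, cf.\ \cite{Lim}.

Finally, let $g$ and $h$ commute. The torus with these holonomies is the trace of the cylinder $S^1_g\to S^1_g$ with transport $h$. Its value has dimension $\sum_{X\in I_g}\dim\Hom(X,\phi_hX)$. The tori with holonomies $(g,e)$ and $(e,g)$ are isomorphic, and $\phi_g\one\simeq\one$. Hence $I_g$ is not empty.
\end{proof}

\section{Reconstruction from the Circle}

\begin{theo}\label{rigidity}
Let $V$ and $V'$ be simple modular functors with handle structures. Every equivalence $F:\Bc(V)\to\Bc(V')$ of balanced $G$-crossed categories extends to a symmetric monoidal equivalence $V\simeq V'$ which intertwines the handle maps. If $V$ and $V'$ are HTQFTs, it is an equivalence of HTQFTs.
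\end{theo}

The proof occupies this section. By transport of structure we may assume that $V$ and $V'$ agree on objects and that $F$ is the identity on underlying categories. We have to find isomorphisms $\xi_\Sigma:V(\Sigma)\to V'(\Sigma)$ which respect identities, gluing and disjoint unions, and which commute with isomorphisms and handle maps.

\subsection{Comparison Maps for Decomposed Surfaces}

For an operadic $G$-surface choose a marking $\gamma$ and put $\xi_\Sigma=(e'_\gamma)^{-1}F_\gamma\,e_\gamma$. Here $F_\gamma$ is the constraint of $F$ that compares the two products $\bigotimes_i\phi_{h_i}X_i$. As $F$ preserves $c$ and $\theta$, the result does not depend on $\gamma$. So $\xi$ is compatible with all isomorphisms and all gluings of operadic $G$-surfaces.

Let $P$ be $m$ or $u$, with any bundle. Then $V(\bar P)$ and $V'(\bar P)$ are right adjoints of functors identified by $\xi_P$. We let $\xi_{\bar P}$ be the unique isomorphism under which the two units correspond.

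A \emph{word} is a surface without bundle, written as a composite of disjoint unions of $m,u,\bar m,\bar u$, cylinders and permutations. Given a bundle on a word $\Sigma$, choose a point in the fiber over the base point of each inner circle. This writes $\Sigma$ as a composite in $\GSurf$, and we let $\xi_\Sigma$ be the composite of the maps for the pieces.

\begin{lem}\label{gauge}
The map $\xi_\Sigma$ does not depend on the chosen points.
\end{lem}

\begin{proof}
Changing one point amounts to inserting $\bar CC\simeq\iota$, for a cylinder $C$ with some transport, and absorbing $C$ and $\bar C$ into the adjacent pieces. The insertion commutes with $\xi$, being an isomorphism of operadic $G$-surfaces. The same holds for absorption into an operadic piece.

For a reflected piece, let $P'\simeq C_1PC_2$, where the $C_i$ are unions of cylinders. Then $\bar P'\simeq\bar C_2\bar P\bar C_1$. The unit for $P'$ is obtained from the unit for $P$ by gluing on $C_2$ and $\bar C_2$ and composing with the isomorphisms $\bar C_iC_i\simeq\id$. By (H1) and (H2), the composite of $\xi_{\bar C_2}$, $\xi_{\bar P}$ and $\xi_{\bar C_1}$ has the property that characterizes $\xi_{\bar P'}$.
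\end{proof}

The following notion treats all bundles at once. It reduces the rest of the proof to the topology of ordinary surfaces.

\begin{defn}
Let $W:\Sigma\Rightarrow\Sigma'$ be a diffeomorphism or an elementary bordism between words. It has \emph{weight} $\lambda\in\K^\times$ if
\[
V'(W)\circ\xi_\Sigma=\lambda\;\xi_{\Sigma'}\circ V(W)
\]
for every bundle map covering $W$, respectively every bundle on $W$.
\end{defn}

A priori $W$ need not have a weight. We record three rules.
\begin{enumerate}[label=(W\arabic*)]
\item Weights multiply under composition with diffeomorphisms. They are unchanged by gluing on a word or taking the disjoint union with one. If a cancelling pair produces a diffeomorphism of surfaces without closed components, its weight is the product of the two weights. This follows from (H1)--(H3), since a bundle on a composite restricts to the pieces.
\item In each adjunction of Lemma \ref{topology} i), the unit has weight $\lambda$ if and only if the counit has weight $\lambda^{-1}$. Indeed, unit and counit of an adjunction determine each other. Up to gluing on cylinders, every bundle on one of these bordisms is pulled back from $m$ or $u$.
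\item By construction and Lemma \ref{gauge}, the following have weight one: identities; the diffeomorphisms expressing the interchange law and the symmetry; diffeomorphisms between operadic words built from $m$ and $u$; and $\eta$ and $\nu$. By (W2), so do $\epsilon$ and $\mu$.
\end{enumerate}

\subsection{Genus Zero}

\begin{lem}\label{connected}
Any two diffeomorphic words are related by a diffeomorphism of weight one.
\end{lem}

\begin{proof}
The category of two-dimensional bordisms is the free symmetric monoidal category on a commutative Frobenius algebra \cite{Abr,Koc}. As relations one can take associativity, unitality and commutativity of $(m,u)$, the two Frobenius relations and the two counit relations; coassociativity and cocommutativity follow from these. The relations for $(m,u)$ are realized by diffeomorphisms of weight one, by (W3). The others are realized by \eqref{frobenius}, \eqref{counit} and their mirror images, which have weight one by (W1) and (W3).
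\end{proof}

Call a surface \emph{tame} if all diffeomorphisms between words representing it have weight one. By Lemma \ref{connected}, it suffices to check this for the self-diffeomorphisms of a single word.

Tameness is preserved by \emph{bending}, that is, by gluing one of the annuli $\bar um$, $\bar mu$ to a single boundary circle. The annulus is a collar, so every diffeomorphism of the new surface is isotopic to one supported in the old one. Tameness is also preserved by disjoint unions. A diffeomorphism preserves each component with boundary, and permutations of closed components are given by the symmetry.

\begin{lem}\label{genuszero}
A surface all of whose components have genus zero is tame.
\end{lem}

\begin{proof}
Operadic surfaces are tame by (W3). Every connected surface of genus zero with non-empty boundary arises from an operadic one by bending. Every diffeomorphism of the sphere is isotopic to the identity.
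\end{proof}

\subsection{Higher Genus}

So far nothing relates the $3$-handles of $V$ and $V'$. The braid relation on the torus forces them to agree.

\begin{lem}\label{lambda}
The bordisms $\nu^\dagger$, $\mu^\dagger$ and the twist $t_b$ of $T$ have weight one.
\end{lem}

\begin{proof}
The spaces $V(S^2)$ and $V'(S^2)$ are one-dimensional. On each, the $3$-handle is a non-zero functional, being the counit of an adjunction. All bundles on the ball are trivial. Hence $\nu^\dagger$ has some weight $\lambda$, and $\mu^\dagger$ has weight $\lambda^{-1}$ by (W2).

The bordism $\eta^\dagger$ attaches a $2$-handle along a curve in a four-holed sphere. Choose a word in which this curve is an inner circle. Up to diffeomorphisms at both ends, $\eta^\dagger$ is then $\mu^\dagger$ with words glued on. By Lemma \ref{genuszero} it has weight $\lambda^{-1}$. So $\epsilon^\dagger$ has weight $\lambda$.

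In \eqref{dehn}, the rebracketings and $t_x$ are supported in subwords of genus zero, and $\epsilon$ has weight one. Therefore $t_b$ has weight $\kappa$, where $\kappa$ is $\lambda$ or $\lambda^{-1}$. The twist $t_a$ has weight one. Since $a$ and $b$ meet once,
\[
t_at_bt_a=t_bt_at_b .
\]
The two sides have weights $\kappa$ and $\kappa^2$. For the trivial bundle $V(T)\neq0$, because it is the composite of a non-zero functor with its adjoint. Hence $\kappa=\kappa^2$, and $\lambda=1$.
\end{proof}

\begin{lem}\label{alltame}
Every surface is tame.
\end{lem}

\begin{proof}
We may assume that the surface is connected of genus $k\geq1$ and, by bending, that its boundary is outgoing. Represent it by $QT^ku$, where $Q$ is connected of genus zero with one incoming circle. We use the standard generators of the mapping class group, namely Lickorish's twists and the additional ones needed in the presence of boundary \cite[section 4.4]{FM}, \cite[Proposition 2.10]{LP}. They are the twists about the curves $b$ in the $k$ copies of $T$, together with twists about curves disjoint from the $2k$ circles in the middle of these copies. The former have weight one by Lemma \ref{lambda}. Each of the latter is supported in one of the subwords $\bar mu$, $\bar mm$, $Qm$, and has weight one by Lemma \ref{genuszero}.
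\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
For a $G$-surface $\Sigma$, define $\xi_\Sigma$ by any decomposition into a word. By Lemma \ref{alltame} it is independent of the decomposition and commutes with all isomorphisms. It respects identities, gluing and disjoint unions by construction.

Up to diffeomorphisms at its ends, every elementary bordism is one of $\nu,\mu,\mu^\dagger,\nu^\dagger$ with words glued on or placed next to it. To see this, cut out the attaching region and regard the rest of the surface as a bordism with additional boundary circles. These four bordisms have weight one, so $\xi$ intertwines all handle maps. Finally, every $2$-morphism of $\GBord$ is a composite of mapping cylinders and elementary bordisms. This gives the last assertion.
\end{proof}

\section{Classification of Once extended HTQFTs}

\subsection{Extending the Surgery Theory to Circles}

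Let $\Bc$ be an anomaly free $G$-modular category. A \emph{colored surface} is a closed surface with finitely many marked points and a $G$-bundle on their complement. Each marked point carries a sign, a tangent direction, a point of the fiber next to it in that direction, and an object of $\Bc$. The degree of this object is the holonomy around the point, taken in the sense given by the sign. A \emph{colored bordism} is a three-dimensional bordism containing a ribbon graph that ends in the marked points, with a $G$-bundle on the complement of the graph and a $\Bc$-coloring as in \cite[section 4]{TV20}. In that reference each component of a surface has an additional base point. Different choices are related by canonical cylinders, so we omit it.

We use the following result, see \cite[chapter VII]{Tur10}, \cite{TV14} and the surgery graph HQFT in \cite{TV20}. Properties (T2) and (T3) come with the construction, in which state spaces are defined by standard handlebodies.

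\begin{theo}[Turaev, Virelizier]\label{surgery}
There is an assignment $\tau=\tau_\Bc$ with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item It is a symmetric monoidal functor from colored surfaces and colored bordisms to finite-dimensional vector spaces.
\item It is linear in the colors of coupons. It is unchanged if the part of the graph inside a ball is replaced by one coupon, colored by the value of that part in the graphical calculus of $\Bc$.
\item Let $\Sigma$ be connected of genus $k$, with colors $X_i$ and signs $\varepsilon_i$. Identify $\Sigma$ with the boundary of a standard handlebody, whose spine has one coupon, $k$ loops, and a leg to each marked point. The bundle extends to the complement of the spine. Coloring the spine and applying $\tau$ gives an isomorphism
\begin{equation}\label{statespace}
\bigoplus_{J_l\in I_{\beta_l}}\Hom_\Bc\Bigl(\one,\ \bigotimes_{l=1}^k\bigl(\phi_{\alpha_l}(J_l)^*\otimes J_l\bigr)\otimes\bigotimes_{i=1}^n\phi_{h_i}(X_i)^{\varepsilon_i}\Bigr)\xrightarrow{\ \simeq\ }\tau(\Sigma).
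\end{equation}
Here $\alpha_l$ and $\beta_l$ are the holonomies along and around the $l$-th loop, $h_i$ is the transport along the $i$-th leg, $X^+=X$ and $X^-=X^*$.
\end{enumerate}
\end{theo}

The gluing maps below are the equivariant form of those in \cite[chapter V]{Tur94}.

\begin{prop}\label{existence}
There is an HTQFT $Z_\Bc$ with circle category $\Bc$, whose restriction to closed surfaces is $\tau_\Bc$.
\end{prop}

\begin{proof}
Send $S^1_g$ to $\Bc_g$, and disjoint unions to tensor products. For a $G$-surface $\Sigma$, cap each boundary circle with a disk containing a marked point that points towards the base point. The sign is $+$ for incoming and $-$ for outgoing circles. Call the result $\widehat\Sigma$ and set
\[
\Hom\bigl(Y,Z_\Bc(\Sigma)X\bigr)=\tau(\widehat\Sigma;X^+,Y^-).
\]
Morphisms of the colors act through cylinders with coupons on the vertical strands. By (T2) this is a bimodule. For a $2$-morphism $W$, fill each component of the vertical boundary with a solid cylinder whose core is a strand. Call the result $\widehat W$ and set $Z_\Bc(W)=\tau(\widehat W)$. This is natural in the colors and respects vertical composition.

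To glue two surfaces along $S^1_g$, attach a $1$-handle to the two capping disks and join the marked points through it by a strand. Coupons slide along the strand. So this \emph{gluing bordism} induces a map
\begin{equation}\label{taugluing}
\int^{X\in\Bc_g}\tau(\Sigma_0;X^+,X^-)=\bigoplus_{X\in I_g}\tau(\Sigma_0;X^+,X^-)\longrightarrow\tau(\Sigma_1),
\end{equation}
where $\Sigma_0$ and $\Sigma_1$ are the colored surfaces before and after gluing.

We claim that \eqref{taugluing} is an isomorphism. If the two points lie in one component, choose a spine in which their legs are adjacent and next to the loops. The gluing bordism turns these legs into one more loop, and (T3) proves the claim. If they lie in different components, it joins two coupons by a strand colored $X$. By (T2) and (T3), the map is then the composition
\[
\bigoplus_{X\in I_g}\Hom(\one,A\otimes X)\otimes\Hom(\one,X^*\otimes B)\longrightarrow\Hom(\one,A\otimes B)
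\]
for suitable $A\in\Bc_{g^{-1}}$ and $B\in\Bc_g$. It is an isomorphism by semisimplicity. Gluing one circle at a time, we obtain $Z_\Bc(\Sigma')\circ Z_\Bc(\Sigma)\simeq Z_\Bc(\Sigma'\circ\Sigma)$. The unit constraint is (T3) for the sphere with two marked points. The monoidal constraint is that of $\tau$.

Each axiom of a symmetric monoidal functor is now an equality of colored bordisms. Gluing bordisms at different circles commute with each other, with disjoint unions and with permutations. A gluing bordism applied to a ball with one strand is a cylinder, which gives the unit axioms. It remains to consider horizontally composable $2$-morphisms $W$ and $W'$. We can glue first and then apply $\widehat{W'\circ W}$, or apply $\widehat W\sqcup\widehat W'$ and then glue. Both bordisms arise from $W\sqcup W'$ by joining corresponding vertical faces with a solid cylinder whose core is the strand. Hence they agree.

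For an operadic $G$-surface, a marking $\gamma$ determines a spine in the ball bounded by $\widehat\Sigma$. Then (T3) gives isomorphisms $e_\gamma$ as in \eqref{egamma}. By (T2) they respect gluing, and the moves (M1), (M2), which add a crossing or a curl to the legs, act by $c$ and $\theta$. By Remark \ref{recognition} the circle category is $\Bc$.
\end{proof}

\subsection{The Classification}

\begin{theo}\label{classification}
For every discrete group $G$, the assignment $Z\mapsto\Bc(Z)$ is a bijection from equivalence classes of once extended HTQFTs to equivalence classes of anomaly free $G$-multimodular categories. Simple HTQFTs correspond to anomaly free $G$-modular categories, and on these the inverse is $\Bc\mapsto Z_\Bc$.
\end{theo}

\begin{proof}
For simple theories the map is well defined by Proposition \ref{ismodular}, injective by Theorem \ref{rigidity}, and surjective by Proposition \ref{existence}.

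We reduce the general case to this one by an equivariant form of the splitting in \cite{Saw}. Let $Z$ be any HTQFT, and let $E$ be the $G$-set of primitive idempotents $p_i$ of $Z(S^2)=\End(\one)$. Let $W$ be a connected $2$-morphism with bundle $P$, and let $q\in P$ lie over an interior point. Remove a ball around that point, trivialize the bundle over its boundary by $q$, and insert the vector $p_i$. By diffeomorphism invariance, the result depends only on the connected component of $[q,i]$ in the covering $P\times_GE\to W$.

Two insertions in one ball multiply. Suppose that the component contains $[q,i]$ and $[q,j]$ with $i\neq j$. Writing $p_i=p_ip_i$ and moving one factor gives $p_ip_j=0$. So only components which are sections of the covering contribute. Since $\sum_ip_i=1$, we get
\begin{equation}\label{sections}
Z(W,P)=\sum_{s}Z(W,P,s),
\end{equation}
where $s$ runs over the sections of $P\times_GE$. For disconnected $W$ we insert one idempotent in each component.

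Applied to identity $2$-morphisms, these insertions are orthogonal idempotents. They split the categories and functors assigned by $Z$ into summands indexed by sections. The splitting respects gluing and disjoint unions, because sections glue uniquely. A section with values in the orbit of $i$ is a reduction of $P$ to $G_i$. So the corresponding summands form a simple HTQFT $Z^i$ for the group $G_i$, with circle category $\Bc(Z)^i$. In particular $\Bc(Z)$ is anomaly free $G$-multimodular.

Conversely, take a finite $G$-set $E$ and, for each orbit, a simple theory $Z^i$ for one stabilizer. Summation over sections as in \eqref{sections}, with direct sums on circles and surfaces, defines an HTQFT, again because sections glue uniquely. The two constructions are mutually inverse. By the simple case, HTQFTs are thus classified by $E$ and one anomaly free $G_i$-modular category for each orbit. As noted before Definition \ref{multimodular}, the same data determine an anomaly free $G$-multimodular category.
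\end{proof}

\section{$G$-equivariant String-Nets in Three Dimensions}

In this section $\Cc$ is a $G$-graded spherical fusion category.

\subsection{String-Net Spaces}

We use a description that needs no triangulation.

\begin{defn}
A \emph{string-net} on a $G$-surface $\Sigma$ consists of
\begin{enumerate}[label=\roman*)]
\item an embedded graph $\Gamma$, transversal to the boundary, with edges colored by homogeneous objects and vertices colored by morphisms of $\Cc$;
\item a section $s$ of the bundle over $\Sigma\setminus\Gamma$ which is multiplied by $g$ on crossing an edge of degree $g$ from left to right.
\end{enumerate}
Its \emph{boundary value} is the restriction of these data to $\partial\Sigma$. A linear combination of string-nets is \emph{null} if its terms agree outside a disk and their evaluations in the disk sum to zero. The space $\SN^\Cc(\Sigma;\mathbf B)$ is the span of the string-nets with boundary value $\mathbf B$, modulo null combinations.
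\end{defn}

The category $\Cyl_g$ has the boundary values on $S^1_g$ as objects, and string-nets on the identity cylinder as morphisms. Call a boundary value \emph{based} if its section passes through the distinguished point. Every boundary value is a retract of a based one: create a pair of points colored $i,i^*$ around the base point, with $i$ simple of the appropriate degree, and use $d_i\neq0$. We identify a based boundary value with the product of its colors, an object of $\Cc_g$.

Cutting the cylinder along the arc between its base points gives
\[
\Hom_{\Cyl_g}(\mathbf B',\mathbf B)=\bigoplus_{i\in I_e}\Hom_\Cc(\mathbf B',i^*\otimes\mathbf B\otimes i).
\]
This is the space of morphisms in $\ZG(\Cc)$ between the objects induced from $\mathbf B'$ and $\mathbf B$. It follows that the completion of $\Cyl_g$ is $\ZG(\Cc)_g$, see \cite[Theorem 6.4]{Kir11} and \cite[section 5.2]{DST}. Only $\Cc_e$ and $\Cc_g$ enter, so $G$ need not be finite. An object $X$ corresponds to the presheaf $\Hom_\Cc(-,X)$, on which strands winding around the cylinder act through the half-braiding.

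\begin{prop}\label{snfunctor}
The string-net spaces form a modular functor $\SN^\Cc$.
\end{prop}

\begin{proof}
Attaching cylinders makes $\SN^\Cc(\Sigma;-)$ a bimodule over the cylinder categories. Isomorphisms act by pushing string-nets forward. Concatenation gives a map
\[
\int^{\mathbf B}\SN^\Cc(\Sigma';-,\mathbf B)\otimes\SN^\Cc(\Sigma;\mathbf B,-)\longrightarrow\SN^\Cc(\Sigma'\circ\Sigma;-,-).
\]
It is invertible by the usual argument \cite{Wal,Goo}, in which the section is simply carried along. The inverse makes a string-net transversal to the gluing circles and cuts it. Every relation is a consequence of null relations away from these circles and of isotopies that move a part of the graph across them. The latter are the relations of the coend.

All constraints are given by concatenation and disjoint union, so they are coherent. For a connected surface with boundary, cut along arcs between base points until a disk remains, and fuse the strands crossing each arc. The degree on each arc is prescribed and each $I_g$ is finite, so the string-net spaces are finite-dimensional. For closed surfaces this follows by gluing.
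\end{proof}

\begin{rem}\label{sameasDST}
For finite $G$ these are the spaces of \cite{DST}. Let $\Sigma$ be connected, with non-empty boundary and not a disk. Choose an ideal triangulation with vertices at the base points. A graph transversal to it carries a section through the distinguished points exactly when the product of the degrees crossing each edge is the transport along that edge. This is $G$-transversality in the sense of \cite{DST}, and the section is then unique. Our relations are generated by those inside triangles and by moving vertices across edges, which are the relations imposed there. On a disk both constructions give $\Hom_\Cc(\one,\mathbf B)$, and on closed surfaces both obey the gluing formula. Hence $\KSN^\Cc(\Sigma;X_1,\dots,X_n)$ in \cite{DST} is the value of $\SN^\Cc(\Sigma)$ on the objects $X_i$ of the completed cylinder categories. We keep this notation.
\end{rem}

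\subsection{Cylinder Category}

The functors underlying the crossing and the monoidal product were computed in \cite[section 6.2]{DST}. We need the entire structure.

\begin{prop}\label{sncircle}
The circle category of $\SN^\Cc$ is $\ZG(\Cc)$ as a balanced $G$-crossed category.
\end{prop}

\begin{proof}
Let $\Sigma$ be an operadic $G$-surface with a marking $\gamma$, drawn as a disk with holes. An element of the presheaf $\SN^\Cc(\Sigma)(X_1,\dots,X_n)$ at $\mathbf B$ is represented by a string-net with outer boundary value $\mathbf B$ and inner boundary values $\mathbf B_i$, together with morphisms $x_i:\mathbf B_i\to X_i$ in $\Cc$. Fill the $i$-th hole with the coupon $x_i$. Continue its output along $\gamma_i$ to the outer base point, using \eqref{sigma} wherever it crosses the graph. The degrees met on the way multiply to $h_i$. Evaluating the resulting planar diagram gives an element
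\[
e_\gamma(\Gamma;x_1,\dots,x_n)\in\Hom_\Cc(\mathbf B,\phi_{h_1}X_1\otimes\dots\otimes\phi_{h_n}X_n).
\]
Since $\sigma_{X,V}$ is natural and multiplicative in $V$, any part of the graph can be moved across an arc. So $e_\gamma$ respects null relations. Since $\sigma$ is also natural and multiplicative in $X$, evaluation respects gluing of marked surfaces. On the identity cylinder it is the action of $\Cyl_g$ on $\Hom_\Cc(-,X)$. Hence $e_\gamma$ is a well-defined map of presheaves.

It suffices to prove invertibility for the disk, the cylinders, and the pair of pants with trivial transports. The disk is clear. The cylinders with transports $h$ and $h^{-1}$ compose to the identity, in both orders, so their evaluation maps are invertible. On the pair of pants, send $f:\mathbf B\to X_1\otimes X_2$ to the string-net with one vertex $f$ that avoids the arcs. This is a right inverse of $e_\gamma$. It is also surjective. Indeed, the strands crossing $\gamma_i$ can be pushed along $\gamma_i$ into a collar of the $i$-th hole and absorbed into $x_i$, after which the graph lies in a disk.

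After the move (M1), the strand $X_i$ passes around the coupon $x_{i+1}$. By naturality of $\sigma$ in its second argument we can pull this coupon through. What remains is one crossing of the two output strands, which is the braiding. After (M2), pulling $x_i$ through its own output strand leaves a curl, which is the twist. Now apply Remark \ref{recognition}.
\end{proof}

\subsection{Handles}\label{snhandles}

The following operations are graded versions of those in \cite{Wal,Bar}; for closed surfaces see also \cite{CGHP}. Put $\Omega_g=\sum_{i\in I_g}d_i\,i$.
\begin{itemize}
\item[(0)] A $0$-handle places the empty graph, with any section, on the new sphere and multiplies by $D^{-1}$.
\item[(1)] For a $1$-handle, move the graph off the attaching disks. The sections at the two ends extend over the handle and differ by some $g\in G$. Add the belt circle with color $\Omega_g$.
\item[(2)] For a $2$-handle, make the graph transversal to the attaching circle. The product $U$ of the colors crossing it has degree $e$. Cut the strands and end them, on the two new disks, in dual bases of $\Hom_\Cc(\one,U)$ and $\Hom_\Cc(U,\one)$. Sum over the basis.
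\item[(3)] A $3$-handle evaluates the graph on the attaching sphere in $\Cc$.
\end{itemize}

\begin{prop}\label{snhandle}
These operations form a handle structure on $\SN^\Cc$.
\end{prop}

\begin{proof}
We first check that they are well defined. On a sphere, contract a loop colored $i\in I_g$ to either side. As $\Cc$ is spherical and $d_i\neq0$, the empty graphs with sections $s$ and $sg$ are equal. This settles (0), and (3) is well defined by sphericality.

In (1), the orientation of the belt circle is irrelevant because $d_{i^*}=d_i$. Two ways of moving a graph off the disks differ by passing strands across a disk. After the handle is attached, this amounts to sliding a strand over the belt circle. By the completeness relation such a slide is an equality of string-nets, provided $\Omega_g$ is replaced by the color whose degree matches the new section \cite[section 5.1]{DST}.

In (2), the pairing of $\Hom_\Cc(\one,U)$ with $\Hom_\Cc(U,\one)$ is invariant under cyclic rotation of the factors of $U$, by sphericality. The sum over dual bases is natural in $U$. So the result does not change when a vertex is moved across the attaching circle, and relations away from the circle are clearly respected.

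The operations are local and involve no further choices, which gives (H1) and (H2). For (H3), note that a cancelling pair alters the surface only inside a disk, and move the graph off this disk. For indices $(0,1)$ we obtain $D^{-1}$ times a contractible loop colored $\Omega_g$, whose value is $D$. For indices $(1,2)$, the attaching circle has trivial holonomy and meets the graph only in one point of the belt circle. So the belt circle has color $\Omega_e$, and only the summand $\one$ survives the cut, with coefficient one. For indices $(2,3)$ we evaluate an empty sphere. In each case the original string-net is returned.
\end{proof}

\subsection{The String-Net HTQFT}

\begin{theo}\label{main}
Let $G$ be a discrete group and $\Cc$ a $G$-graded spherical fusion category.
\begin{enumerate}[label=\roman*)]
\item The modular functor $\SN^\Cc$ extends to a once extended HTQFT. Its value on a $2$-morphism is the composite of the operations of section \ref{snhandles} along any handle decomposition.
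\item Every extension of $\SN^\Cc$ to an HTQFT is equivalent to $Z_{\ZG(\Cc)}$.
\item The space $\KSN^\Cc(\Sigma;X_1,\dots,X_n)$ is isomorphic to the space which the state sum of Turaev and Virelizier assigns to $\widehat\Sigma$ with colors $X_i$. These isomorphisms intertwine all three-dimensional bordisms with corners. For connected $\Sigma$ of any genus, the space is given by \eqref{statespace} with $\Bc=\ZG(\Cc)$.
\end{enumerate}
\end{theo}

\begin{proof}
By Propositions \ref{snfunctor}, \ref{sncircle} and \ref{snhandle}, $\SN^\Cc$ is a simple modular functor with a handle structure and with circle category $\ZG(\Cc)$. By section \ref{center} and Proposition \ref{existence}, so is the restriction of $Z_{\ZG(\Cc)}$. Theorem \ref{rigidity} gives an equivalence between them that intertwines the handle maps. Transporting the values of $Z_{\ZG(\Cc)}$ on $2$-morphisms along it proves i). Any other extension has the same circle category, so ii) follows from Theorem \ref{rigidity}. The values of $Z_{\ZG(\Cc)}$ are by definition those of $\tau_{\ZG(\Cc)}$ on $\widehat\Sigma$ and $\widehat W$. By \cite[Theorem 1.2]{TV20}, this functor on colored bordisms is isomorphic to the state sum for $\Cc$. This gives iii).
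\end{proof}

\begin{rem}
It is not enough that $\Cc_e$ is spherical. If $\Cc$ is only pivotal, string-net spaces are still defined, and the space of the sphere is spanned by one empty graph. A loop colored $i\in I_g$ shows that the gauge transformation $g$ acts on it by the ratio of the two dimensions of $i$. In a non-zero HTQFT, the ball defines a non-zero gauge invariant vector. So an extension to three dimensions exists only if $\Cc$ is spherical.
\end{rem}

Finally we determine which theories come from string-nets. For finite $G$ and without spherical structures, the algebraic part of the argument is known from \cite{GNN,ENO}.

\begin{theo}\label{converse}
A once extended HTQFT $Z$ is equivalent to $\SN^\Cc$, for some $G$-graded spherical fusion category $\Cc$, if and only if the ribbon category $Z(S^1_e)$ is the Drinfeld center of a spherical fusion category.
\end{theo}

\begin{proof}
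The condition is necessary, since $\ZG(\Cc)_e$ is the center of $\Cc_e$. Assume that it holds. Then $Z$ is simple, and by Theorems \ref{classification} and \ref{main} it suffices to write $\Bc=\Bc(Z)$ as a $G$-center.

Let $L\in\Bc_e$ be the canonical Lagrangian algebra of the center. It is a connected commutative special symmetric Frobenius algebra. The free module functor identifies $\Bc_e$ with the center of the category of $L$-modules in $\Bc_e$ \cite{DMNO}. For $X\in\Bc$, make $\Phi X=X\otimes L$ an $L$-bimodule by means of $c_{X,L}:X\otimes L\to L\otimes X$. The functor $\Phi$ is monoidal. Let $\Cc$ be the category of bimodules that are summands of some $\Phi X$. It is closed under products and duals, its unit $L$ is simple, and its components are non-zero and finitely semisimple. Bimodules over a special symmetric Frobenius algebra form a pivotal category \cite{CR}, and here both traces are those of $\Bc$ divided by $d_L$. So $\Cc$ is a $G$-graded spherical fusion category, and $\Phi$ preserves dimensions.

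For $V\in\Cc_h$, the map $c_{X,V}$ induces an isomorphism of bimodules
\[
\rho_{X,V}:\Phi X\otimes V\longrightarrow V\otimes\Phi\phi_hX,
\]
where products are now taken in $\Cc$. It is natural and satisfies \eqref{hexagon}. The case $h=e$ lifts $\Phi$ to a graded monoidal functor $\Bc\to\ZG(\Cc)$, which is an equivalence in degree $e$. It is fully faithful, because $\Hom(X,Y)=\Hom(\one,Y\otimes X^*)$. If $Y\in\ZG(\Cc)_g$ and $0\neq X\in\Bc_g$, then $Y$ is a summand of $\Phi X\otimes(\Phi X^*\otimes Y)$, which lies in the image. Hence $\Phi$ is an equivalence.

To compare the crossings, fix $X$ and $h$ and put
\[
r_V=\rho_{X,V}\,\sigma_{\Phi X,V}^{-1}:V\otimes\phi_h\Phi X\longrightarrow V\otimes\Phi\phi_hX,\qquad V\in\Cc_h.
\]
This is natural in $V$, and $r_{U\otimes V}=\id_U\otimes r_V$ for $U\in\Cc_e$. Let $V$ be simple and $W\in\Cc_h$, and take $U=W\otimes V^*$. Naturality for $W\to W\otimes V^*\otimes V\to W$ shows that $r_W=\id_W\otimes r$, where $r$ is $d_V^{-1}$ times the partial trace of $r_V$. The isomorphism $r:\phi_h\Phi X\to\Phi\phi_hX$ is uniquely determined by this equation. Both $\rho$ and $\sigma$ are natural and satisfy \eqref{hexagon}. By uniqueness, $r$ therefore commutes with half-braidings, is natural and monoidal in $X$, and respects products in $G$. By its definition it makes $\Phi$ preserve the braidings.

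A pivotal structure on a semisimple category is determined by the dimensions of the simple objects. So $\Phi$ is pivotal and preserves the twist.
\end{proof}

\appendix

\section{Proof of Lemma \ref{topology}}

Draw $m$ and $\bar m$ as Y-shaped planar regions, $u$ and $\bar u$ as half disks, and $\iota$ as a strip. Every surface in the lemma is the double of the corresponding region along its free boundary, that is, along the boundary without the incoming and outgoing intervals. In this picture $\nu$ creates a disk. The bordisms $\eta$ and $\mu$ add a band, and the belt circle is the double of an arc across the band. The bordism $\epsilon$ fills a hole, and the attaching circle is the boundary of the hole.

The zigzag composites of $(\eta,\epsilon)$, and the composite \eqref{frobenius}, add a band and then fill the hole on one side of it. The boundary of that hole contains exactly one end of the arc across the band, so the handles cancel. The zigzag composites of $(\nu,\mu)$, and the composite \eqref{counit}, create a disk and join it to the rest by a band. These handles cancel as well. In a zigzag composite the region is merely enlarged by an isotopy, so the resulting mapping class is trivial. The remaining zigzag composites are these read backwards. This proves i) and ii).

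In iii) the middle surface is the double of a region with two holes, with boundaries $b_1$ on the left and $b_2$ on the right. The curve $x$ is the double of an arc $\delta$ between the holes. The belt circle of $\epsilon^\dagger$ is $b_2$, and the attaching circle of $\epsilon$ is $b_1$. Since $x$ meets each $b_i$ once, $t_x(b_2)$ meets $b_1$ once. So the handles cancel.

Let $N$ be a planar neighborhood of $b_1\cup\delta\cup b_2$, a disk with two holes. Let $R$ be its double along $b_1\cup b_2$. The composite only alters $R$. Filling either hole turns $R$ into an annulus with core $b$. Hence the composite is the mapping cylinder of $t_b^k$ for some integer $k$.

To find $k$, join a point on the outer boundary of $N$ to $b_1$ and to $b_2$ by arcs which, together with $\delta$ and segments of $b_1$ and $b_2$, bound a disk. Their doubles $\zeta_1,\zeta_2$ are arcs in $R$ with the same two endpoints. In homology relative to these endpoints, $\zeta_2-\zeta_1=\pm x$. The arc $\zeta_1$ is the standard arc across the incoming annulus. It is disjoint from $x$, so $t_x$ fixes it. The arc $\zeta_2$ is the standard arc across the outgoing annulus, whose core is $b_2$. In the bordism, the belt circle $t_x(b_2)$ bounds a disk, and its class is $b_2\pm x$. So $x=\pm b_2$ there, and
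\[
\zeta_1=\zeta_2\pm b_2 .
\]
The bordism is a mapping cylinder, so the outgoing annulus is a deformation retract of the part lying over it. Thus $t_b^k$ changes the class of the standard arc by $\pm b$, and $k=\pm1$. \qed

\end{document}
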